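# Multi-Unit Facility Location Games with Arbitrary Customer Distributions

Claude

*Autonomous unpublished manuscript*

In a multi-unit facility location game each player places several facilities on a segment, and every customer buys from the nearest one. Ben-Porat and Tennenholtz solved the two-player game for uniformly distributed customers. They asked what happens under other distributions, and whether an equilibrium always exists when there are more players. We answer both questions. In the first part of this paper we show that for every atomless distribution, a player with $l$ facilities who faces a player with $k\ge l$ facilities gets exactly $\frac{l}{2k}$ in equilibrium, and we characterize all equilibria. Their quasi-uniqueness theorem extends to all positive continuous unimodal densities, but not to all positive continuous densities. In the second part we show that an equilibrium exists for any number of players and facilities and any atomless distribution. With atoms, existence can fail already for two players and three customers.

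## 1. Introduction

In Hotelling's model [9], businesses choose locations on a street and each customer goes to the nearest one. Ben-Porat and Tennenholtz [3] studied the version in which every business runs several facilities, with customers spread uniformly on $[0,1]$. Their two-player solution is explicit. The player with $k$ facilities occupies the socially optimal locations $o^k=\{\frac{2j-1}{2k}:j\in[k]\}$. The player with $l\le k$ facilities occupies each of these locations with probability $l/k$ and earns $\frac l{2k}$. There are no other equilibria.

This solution depends on uniformity. As observed in [3], its natural analogue, which replaces $o^k$ by quantiles, fails for a symmetric Beta density even when $l=1$ and $k=2$. Both the existence and the structure of equilibria under non-uniform distributions were left open. For three or more players, existence was left open even under the uniform distribution.

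We show that although the equilibrium locations depend on the distribution, the two-player payoffs do not. The reason is a property of the line. Given any measure $\nu$ of total mass $k$, one can place $k$ facilities at random so that every interval $I$ contains a facility with probability $\min\{1,\nu(I)\}$. The stronger player can therefore copy a scaled version of her opponent's distribution of facilities, and this holds the opponent to $\frac l{2k}$. Section 2 presents the model and this sampling scheme.

In Section 3 we introduce *balanced measures*, which take over the role of $o^k$. We prove that they exist and that they yield an equilibrium with payoffs $\frac l{2k}$ and $1-\frac l{2k}$ for every atomless distribution (Theorem 1). We also give a distribution with three atoms for which no equilibrium exists.

In Section 4 we characterize all two-player equilibria, again for every atomless distribution (Theorem 2). We then ask whether the balanced measure is unique. It is unique for every positive continuous unimodal density (Theorem 3), and the uniform case of this statement is the quasi-uniqueness theorem of [3]. For general positive continuous densities uniqueness is false (Theorem 4).

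In Section 5 we prove that every game with an atomless distribution has an equilibrium, whatever the number of players (Theorem 5). We also bound each player's equilibrium payoff from below, and prove a converse to the construction of [3] for games with a dominant player. Section 6 lists what remains open.

### 1.1. Related Work

The closest work is [3], whose model we use. Non-uniform distributions have been studied with one facility per player: see [12] for mixed equilibria, [6] for pure equilibria, and [7] for finitely many customers. In Voronoi games [1, 11] players have several facilities but move in turn.

General existence theorems for discontinuous games are due to Simon [14] and Reny [13]. The limit argument in Theorem 5 follows their method. We give a direct proof because it also yields the form of the strategies. The non-existence example in Section 3 is in the spirit of Sion and Wolfe [15].

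Several of our tools have counterparts in committee selection. The idea of answering a challenger's lottery by sampling from it underlies the stable lotteries of Cheng et al. [5]. With independent sampling and arbitrary rankings, it holds a single challenger to $\frac1{k+1}$ of the voters. Our Lemma 5 parallels [4, Theorem 5.4], which relates the two sides' optimal lotteries in that setting. Balanced measures are a continuum analogue of the ordinal Lindahl equilibria of Nguyen and Song (see [16]) with uniformly distributed income. Systematic sampling is due to Madow [10], and was recently applied to fractional committees in single-peaked elections in [2]. To our knowledge, these works do not determine the value or the equilibria of the location game.

## 2. Model and Preliminaries

A game consists of the following.

1. A customer distribution on $[0,1]$. We write $F$ for both the measure and its distribution function. Except in Proposition 4, $F$ is atomless. "Almost every $t$" refers to $F$.
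2. Players $1,\dots,N$ with $N\ge2$, and numbers $n_1\le\dots\le n_N$ with sum $n$. The set $S_i$ of pure strategies of player $i$ consists of the $n_i$-point subsets of $[0,1]$, which we also write as increasing vectors.
3. For a pure profile $\mathbf s$, let $r_t(\mathbf s)$ be the set of players who own a facility nearest to $t$. The payoffs are
$$u_i(\mathbf s)=\int\frac{\mathbb 1_{i\in r_t(\mathbf s)}}{|r_t(\mathbf s)|}\,dF(t),$$
extended to mixed strategies by expectation.

This formula makes sense when $s_i$ is any nonempty set of at most $n_i$ real numbers. We call such sets, and lotteries over them, *relaxed strategies*. A player's share of $t$ is nonincreasing in her distance from $t$. Hence projecting a relaxed strategy onto $[0,1]$ and adding points never hurts her, and we may use relaxed strategies as deviations.

The two-player game with $n_1=l\le k=n_2$ is the *$l$ vs $k$ game*. We write $u(x,x')$ for the payoff of the side playing $x$ against $x'$, so $u(x,x')+u(x',x)=1$. Once an equilibrium exists, the equilibria are exactly the pairs of *optimal* strategies, that is, strategies guaranteeing the equilibrium payoff.

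**Systematic strategies.** The *intensity* of a mixed strategy $x$ is the measure $\mu_x(A)$ that counts its expected number of facilities in $A$. We say that $x$ *hits* $A$ when it places a facility there.

**Definition 1.** Let $\nu$ be a compactly supported measure on $\mathbb R$ of integer mass $k$, and let $X_\nu(w)=\inf\{z:\nu((-\infty,z])\ge w\}$. The *systematic strategy* $\sigma_\nu$ draws $\omega$ uniformly from $(0,1)$ and locates at
$$X_\nu(\omega),\ X_\nu(\omega+1),\ \dots,\ X_\nu(\omega+k-1).$$

**Proposition 1.** *Counting repeated points with multiplicity, $\sigma_\nu$ has intensity $\nu$. It hits every interval $I$ with probability $\min\{1,\nu(I)\}$.*

*Proof.* The map $X_\nu$ sends Lebesgue measure on $(0,k)$ to $\nu$. Thus $X_\nu^{-1}(I)$ is an interval of length $\nu(I)$, which $\omega+\mathbb Z$ meets with probability $\min\{1,\nu(I)\}$. □

**Entry payoffs.** Let $B(t,z)$ and $\bar B(t,z)$ be the open and closed intervals with center $t$ and radius $|z-t|$. Define
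$$h_\nu(t,z)=\tfrac12\big(1-\nu(B(t,z))\big)_++\tfrac12\big(1-\nu(\bar B(t,z))\big)_+,\qquad \varphi_\nu(z)=\int h_\nu(t,z)\,dF(t).$$
By Proposition 1, $\varphi_\nu(z)$ is the payoff of a single facility at $z$ against $\sigma_\nu$. For a finite set $s$,
$$u(s,\sigma_\nu)=\int\max_{z\in s}h_\nu(t,z)\,dF(t)\le\sum_{z\in s}\varphi_\nu(z).\tag{1}$$
Also, if $z_t$ is a point of $s$ nearest to $t$, then for every mixed strategy $x$,
$$u(x,s)=\tfrac12\int\Big(\mathbb P\big(x\text{ hits }B(t,z_t)\big)+\mathbb P\big(x\text{ hits }\bar B(t,z_t)\big)\Big)\,dF(t).\tag{2}$$

The following facts are proved in Appendix A.1.

**Proposition 2.**
1. *At every point, $\varphi_\nu$ is the average of its two one-sided limits.*
2. *If $\nu_m\to\nu$ weakly, $z_m\to z$, and $z$ is not an atom of $\nu$, then $\varphi_{\nu_m}(z_m)\to\varphi_\nu(z)$.*
3. *If $\varphi_\nu\le c$ Lebesgue-almost everywhere on $(0,1)$, then $\varphi_\nu\le c$ on $\mathbb R$.*

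**Ranks.** Fix $t$, and write $w^-(z)=\nu(B(t,z))$ and $w^+(z)=\nu(\bar B(t,z))$. List the mass of $\nu$ in order of distance from $t$, so that it is indexed by ranks $w\in(0,k)$. A distance that carries positive mass occupies the *block* of ranks $(w^-,w^+)$. For ranks outside the closed blocks, $w^-=w^+=w$. Integrating a function of $(w^-,w^+)$ against $\nu$ is then the same as integrating over ranks.

The *catchment* of customer $t$ is
$$Z_\nu(t)=\{z:h_\nu(t,z)>0\}=\{z:w^-(z)<1\}.$$
It is an interval centered at $t$.

**Proposition 3.** *For every $t$, we have $\int h_\nu(t,z)\,d\nu(z)\ge\frac12$ and $\nu(Z_\nu(t))\ge1$. Either both are equalities or neither is. Both are equalities if $\nu$ is atomless.*

*Proof.* The integral is obtained from $\int_0^k(1-w)_+\,dw=\frac12$ by applying the trapezoid rule on each block. This changes nothing unless some block has $w^-<1<w^+$, in which case it increases the value strictly. The mass of $Z_\nu(t)$ is $w^+>1$ if such a block exists, and is $1$ otherwise. □

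## 3. The Existence of an Equilibrium in Two-Player Games

By Proposition 3, the $\nu$-average of $\varphi_\nu$ is at least $\frac1{2k}$. We look for measures against which no location does better.

**Definition 2.** A measure $\nu$ on $[0,1]$ of mass $k$ is *$k$-balanced* if $\varphi_\nu(z)\le\frac1{2k}$ for all $z$.

For uniform customers, the measure with a unit atom at each point of $o^k$ is $k$-balanced.

### 3.1. Symmetric games

**Lemma 1.** *A $k$-balanced measure exists for every $k$.*

*Proof.* Cut $[0,1]$ into $m$ equal cells. Let $\Delta^k_m$ be the simplex of measures of mass $k$ with constant density on each cell. For $\nu\in\Delta_m^k$, let $p_j(\nu)$ be the average of $\varphi_\nu$ over cell $j$. It is continuous in $\nu$ by Proposition 2.

Map $\nu$ to the set of measures in $\Delta^k_m$ carried by the cells that maximize $p_j(\nu)$. By Kakutani's theorem this map has a fixed point $\nu_m$. Proposition 3 gives
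$$k\max_jp_j(\nu_m)=\int\varphi_{\nu_m}\,d\nu_m=\tfrac12 .$$

Pass to a subsequence with a weak limit $\nu$. Then $\varphi_{\nu_m}\to\varphi_\nu$ outside the countably many atoms of $\nu$. By bounded convergence, the average of $\varphi_\nu$ over any subinterval of $[0,1]$ is at most $\frac1{2k}$. Proposition 2(3) completes the proof. □

**Lemma 2.** *Let $\nu$ be $k$-balanced. Then:*
1. *$\varphi_\nu=\frac1{2k}$ holds $\nu$-almost everywhere.*
2. *$\nu(Z_\nu(t))=1$ for almost every $t$.*
3. *Every atom of $\nu$ has mass at most $1$, and $\sigma_\nu$ almost surely selects $k$ distinct points.*

*Proof.* We have $\frac12\le\int\varphi_\nu\,d\nu\le\frac12$, which gives the first two assertions by Proposition 3. An atom $z$ has $\varphi_\nu(z)>0$, so it lies in the catchments of a positive measure of customers. Its mass is therefore at most $1$. Hence $X_\nu(w)=X_\nu(w+1)$ for only finitely many $w$. □

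The next lemma is immediate from (1).

**Lemma 3.** *If $\nu$ is $k$-balanced, then $u(s,\sigma_\nu)\le\frac{|s|}{2k}$ for every finite set $s$.*

**Corollary 1.** *If $\nu$ is $k$-balanced, then $\sigma_\nu$ guarantees $\frac12$ in the $k$ vs $k$ game, and $(\sigma_\nu,\sigma_\nu)$ is an equilibrium.*

### 3.2. General two-player games

Let $\sigma_\nu^l$ be the strategy that draws $k$ points from $\sigma_\nu$ and keeps a uniformly random $l$ of them. Subsampling in this way is the device used in [3].

**Theorem 1.** *For every atomless $F$, every $l\le k$ and every $k$-balanced $\nu$, the profile $(\sigma^l_\nu,\sigma_\nu)$ is an equilibrium of the $l$ vs $k$ game. The equilibrium payoffs are $\frac l{2k}$ and $1-\frac l{2k}$.*

Lemma 3 bounds what player 1 can get. The following lemma bounds what she can guarantee.

**Lemma 4.** *Let $\nu$ be $k$-balanced. Suppose that for almost every $t$, the strategy $x$ hits each interval $I$ centered at $t$ with probability at least $\frac lk\min\{1,\nu(I)\}$. Then $u(x,s)\ge\frac l{2k}$ for all $s\in S_2$.*

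*Proof.* By (2), Proposition 1 and Corollary 1, $u(x,s)\ge\frac lk\,u(\sigma_\nu,s)\ge\frac l{2k}$. □

*Proof of Theorem 1.* Whenever the full draw hits $I$, the subsample hits $I$ with probability at least $l/k$. So $\sigma_\nu^l$ guarantees $\frac l{2k}$ by Lemma 4, and $\sigma_\nu$ guarantees $1-\frac l{2k}$ by Lemma 3. □

The assumption that $F$ is atomless cannot be dropped.

**Proposition 4.** *If the customers are at $0,\frac23,1$ with masses $\frac38,\frac28,\frac38$, then the $1$ vs $2$ game has no equilibrium in mixed strategies.*

The proof is in Appendix A.2.

## 4. The Uniqueness of Equilibrium in Two-Player Games

We first describe all equilibria in terms of balanced measures. We then study whether the balanced measure is unique.

### 4.1. Equilibrium characterization

**Definition 3.** A mixed strategy $x$ with $l\le k$ facilities is an *$(l,k)$-balanced imitation*, or $(l,k)$-BI, if

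- **(B1)** the measure $\nu=\frac kl\mu_x$ is $k$-balanced, and
- **(B2)** for almost every $t$, the strategy $x$ almost surely has at most one facility in $Z_\nu(t)$.

Condition (B2) is automatic if $l=1$. It is also automatic if $\nu$ consists of $k$ unit atoms, by Lemma 2. So this notion extends the socially optimal imitations of [3].

The main step is to show that optimality forces (B1).

**Lemma 5.** *If $x$ is optimal for player 1 in the $l$ vs $k$ game, then $\nu=\frac kl\mu_x$ is $k$-balanced.*

*Proof.* Fix $y\in(0,1)$ that is not an atom of $\nu$, and fix $\epsilon\in(0,1)$. Player 2 will copy $\nu$, split it slightly to break ties, and move a little mass to $y$. Let $\nu^{+\eta}$ and $\nu^{-\eta}$ be the translates of $\nu$ by $\pm\eta$, and put
$$\nu_\eta=\tfrac{1-\epsilon}2\big(\nu^{+\eta}+\nu^{-\eta}\big)+\epsilon k\,\delta_y .$$
Optimality and (1) give $\frac l{2k}\le u(x,\sigma_{\nu_\eta})\le\int\varphi_{\nu_\eta}\,d\mu_x$. That is,
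$$\tfrac12\le\iint h_{\nu_\eta}(t,z)\,d\nu(z)\,dF(t).\tag{3}$$

For almost every $t$, none of $t$, $y$, $2t-y$ is an atom of $\nu$. Fix such a $t$ and let $r=\nu(B(t,y))$, so that $h_\nu(t,y)=(1-r)_+$. For $\nu$-almost every $z$, as $\eta\downarrow0$ the $\nu_\eta$-masses of both $B(t,z)$ and $\bar B(t,z)$ tend to
$$(1-\epsilon)\frac{w^-(z)+w^+(z)}2+\epsilon k\,\mathbb 1_{|y-t|<|z-t|}.$$
Hence $h_{\nu_\eta}(t,z)\to\gamma\big(\frac{w^-+w^+}2\big)$ for $\nu$-almost every $z$, where
$$\gamma(w)=\big(1-w+\epsilon\beta(w)\big)_+,\qquad\beta(w)=w-k\,\mathbb 1_{w>r}.$$

No block contains $r$ in its interior, so $\gamma$ is convex on each block. By Jensen's inequality, the inner integral in (3) has limit at most $\int_0^k\gamma(w)\,dw$. Since $|\beta|\le k$,
$$\gamma(w)\le(1-w)_++\epsilon\beta(w)\mathbb 1_{w<1}+\epsilon k\,\mathbb 1_{|w-1|\le\epsilon k},$$
and therefore
$$\int_0^k\gamma(w)\,dw\le\tfrac12+\epsilon\big(\tfrac12-k\,h_\nu(t,y)\big)+2\epsilon^2k^2 .$$

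Bounded convergence in (3) now yields $k\varphi_\nu(y)\le\frac12+2\epsilon k^2$. Let $\epsilon\downarrow0$ and apply Proposition 2(3). □

When there are customers everywhere, the stronger player has no freedom beyond the choice of $\nu$. The next lemma is proved in Appendix A.3.

**Lemma 6.** *Let $F$ be strictly increasing on $[0,1]$, and let $\nu$ be $k$-balanced.*
1. *If $X_\nu$ is constant on an open interval $W$, then it is constant on every integer translate of $W$ contained in $(0,k)$.*
2. *The only $(k,k)$-BI with intensity $\nu$ is $\sigma_\nu$.*

**Theorem 2 (Characterization).** *For every atomless $F$, a profile $(x_1,x_2)$ is an equilibrium of the $l$ vs $k$ game if and only if*

- **C1:** *$x_1$ is an $(l,k)$-BI, and*
- **C2:** *$x_2$ is a $(k,k)$-BI.*

*If $F$ is strictly increasing on $[0,1]$, then C2 says that $x_2=\sigma_\nu$ for some $k$-balanced $\nu$.*

*Proof.* Let $x$ be an $(l,k)$-BI and let $\nu=\frac kl\mu_x$. For almost every $t$, the catchment $Z_\nu(t)$ has $\nu$-mass $1$ and almost surely contains at most one facility. An interval $I$ centered at $t$ is either contained in the catchment or contains it. In the first case $x$ hits $I$ with probability $\mu_x(I)=\frac lk\nu(I)$. In the second case it hits $I$ with probability at least $\frac lk$. By Lemma 4, C1 implies that $x_1$ is optimal.

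When $l=k$, these probabilities equal $\min\{1,\nu(I)\}$. By (2), $x$ then earns the same as $\sigma_\nu$ against every pure strategy. So C2 implies that $x_2$ is optimal.

Conversely, let $x_1$ be optimal. By Lemma 5, $\nu=\frac kl\mu_{x_1}$ is balanced. By (1),
$$\frac l{2k}\le u(x_1,\sigma_\nu)=\int\mathbb E_{s\sim x_1}\max_{z\in s}h_\nu(t,z)\,dF(t)\le\int\mathbb E_{s\sim x_1}\sum_{z\in s}h_\nu(t,z)\,dF(t)\le\frac l{2k}.$$
Equality of the maximum and the sum is exactly (B2). This proves C1.

Now let $x_2$ be optimal, and let $s$ be any $k$-point set. A uniformly random $l$-subset of $s$ earns at least $\frac lk\,u(s,x_2)$ against $x_2$. Hence $u(s,x_2)\le\frac12$, so $x_2$ is optimal in the $k$ vs $k$ game. The previous paragraph, applied with $l=k$, gives C2. The last assertion is Lemma 6(2). □

In particular, the equilibrium strategies of player 2 do not depend on $l$.

### 4.2. Quasi-uniqueness

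**Theorem 3 (Quasi-Uniqueness).** *Let $F$ have a density $g$ that is continuous on $[0,1]$, positive on $(0,1)$, nondecreasing on $[0,\theta]$ and nonincreasing on $[\theta,1]$, for some $\theta\in[0,1]$. Then for every $k$ there is exactly one $k$-balanced measure $\nu$. Consequently, $(x_1,x_2)$ is an equilibrium of the $l$ vs $k$ game if and only if $x_2=\sigma_\nu$, $\mu_{x_1}=\frac lk\nu$, and $x_1$ satisfies (B2).*

For $g\equiv1$ this is [3, Theorem 2].

*Proof.* If $k=1$, every location other than the median earns less than $\frac12$ against the median. So the point mass at the median is the only optimal strategy, and hence the only balanced measure.

Let $k\ge2$, and suppose that $\nu_0\ne\nu_1$ are balanced. The strategy $\frac12(\sigma_{\nu_0}+\sigma_{\nu_1})$ is optimal for player 2. By Theorem 2 it equals $\sigma_\nu$, where $\nu=\frac12(\nu_0+\nu_1)$ is balanced.

Write $s(\omega)=(s^1(\omega),\dots,s^k(\omega))$ with $s^j(\omega)=X_\nu(\omega+j-1)$. Since $\sigma_{\nu_i}\le2\sigma_\nu$, the strategy $\sigma_{\nu_i}$ is the law of $s(\omega)$ when $\omega$ has some density $\rho_i$. We may take $\rho_i$ to depend only on $s(\omega)$, with $\rho_0+\rho_1=2$. Each $\rho_i$ is nonconstant with mean $1$, so its essential infimum $\alpha_i$ is less than $1$.

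For an index $i$ chosen below, put $p=\rho_i-\alpha_i$ and $d\tau=p\,d\omega$. Then $\tau$ is a nonzero measure and $\operatorname{ess\,inf}p=0$. We obtain a contradiction by bounding $p$ away from zero.

A *flat* is a maximal open interval on which $s$ is constant. By Lemma 6(1), if one coordinate of $s$ is constant on an open interval, then all are.

*Step 1: the equations.* By Theorem 2, $\nu/k$ is optimal for player 1 in the $1$ vs $k$ game. So both $\varphi_\nu$ and $\varphi_{\nu_i}$ equal their upper bound $\frac1{2k}$ at $\nu$-almost every point. By Proposition 2(1) they are continuous at the atoms of $\nu$, and by Proposition 2(2) they are continuous elsewhere. Thus $\varphi_\nu$ and $\Phi=\varphi_{\nu_i}-\alpha_i\varphi_\nu$ are continuous, and constant on the support of $\nu$. Note that $\Phi(z)=\int u(\{z\},s(\omega))\,d\tau(\omega)$.

Put $a=s^1$, $b=s^2$, $m=\frac{a+b}2$ and $M=\max g$. Consider $0\le z<a(1-)$, so that $z<b(\omega)$ for every $\omega$. As a function of $z$, the payoff $u(\{z\},s(\omega))$ drops at $a(\omega)$ by
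$$e(\omega)=2F(a(\omega))-F(m(\omega)).$$
Elsewhere it has derivative
$$\kappa(z,\omega)=\begin{cases}\frac12g\big(\frac{z+a(\omega)}2\big)&z<a(\omega),\\[2pt] \frac12g\big(\frac{z+b(\omega)}2\big)-\frac12g\big(\frac{z+a(\omega)}2\big)&z>a(\omega).\end{cases}$$
Let $K(z)=\int\kappa(z,\omega)\,d\omega$ and $K_\tau(z)=\int\kappa(z,\omega)\,d\tau(\omega)$, and note that $K\le M/2$. Writing $a_*$ for push-forward by $a$, on this range of $z$ we have
$$d\varphi_\nu=K\,dz-a_*(e\,d\omega),\qquad d\Phi=K_\tau\,dz-a_*(e\,p\,d\omega).\tag{4}$$
By continuity of $\varphi_\nu$, we have $e=0$ on any flat on which $a<a(1-)$.

*Step 2: if $z_0=a(\omega)<a(1-)$ and $K\ge c>0$ on some interval $(z_0,z_0+\delta)$, then $e(\omega)>0$.*

Suppose that $e(\omega)\le0$. If $z_0<a(\omega')\le z$, then $m(\omega')\ge m(\omega)$, so $e(\omega')\le2M(z-z_0)$. By (4),
$$\varphi_\nu(z)-\varphi_\nu(z_0)\ge(z-z_0)\Big(c-2M\,\big|\{\omega':z_0<a(\omega')\le z\}\big|\Big).$$
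This is positive for $z$ slightly above $z_0$, although $\varphi_\nu$ is maximal at $z_0$.

*Step 3: if $K,K_\tau\ge c>0$ on $J=(a(0+),a(v))$, then $p\ge2c/M$ almost everywhere on $\{a<a(v)\}$.*

The interval $J$ lies in the support of $\nu$, since otherwise $\varphi_\nu$ would rise above its maximum at the start of a gap. By Step 2, $e>0$ on $\{a<a(v)\}$. So this set contains no flat, and $a$ maps it injectively into $J$. Both left sides of (4) vanish on $J$, and hence
$$a_*\big(e\,(p-\tfrac{2c}M)\,d\omega\big)=\big(K_\tau-\tfrac{2c}MK\big)\,dz\ge0\quad\text{on }J.$$
The claim follows.

*Step 4: the hypothesis of Step 3 holds if $m(v)\le\theta$ and $\tau\{a\ge a(v)\}>0$.*

We may assume that $J$ is nonempty. If $z\in J$ and $a(\omega)<z$, then $\frac{z+b(\omega)}2\le m(v)\le\theta$, so $\kappa(z,\omega)\ge0$. Therefore
$$K_\tau(z)\ge\tfrac12\int_{\{a\ge a(v)\}}g\Big(\frac{z+a(\omega)}2\Big)\,d\tau(\omega).$$
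The right side is continuous and positive on the closure of $J$. The same argument applies to $K$.

Reflecting $[0,1]$ gives mirror versions of Steps 1–4. They concern the last facility $s^k$ and the midpoint $m'=\frac{s^{k-1}+s^k}2$, with the condition $m'\ge\theta$ and with $s(v+)$ in place of $s(v)$. Since $m\le m'$, every $\omega$ satisfies $m\le\theta$ or $m'\ge\theta$.

*Step 5: the case in which there is a flat $W$.* By reflection, assume that $m\le\theta$ on $W$. Let $z_0$ be the value of $a$ on $W$, and suppose first that $z_0<a(1-)$. As $z\downarrow z_0$, the limit of $\kappa(z,\omega)$ is nonnegative for $\omega$ in or before $W$, and positive for $\omega$ after $W$. So $K(z)$ has a positive limit, and Step 2 gives $e>0$ on $W$. This contradicts Step 1.

Hence $W$ extends to $1$. Choose $i$ with $\rho_i\ge1$ on $W$, so that $p$ is a positive constant on $W$. Steps 3 and 4, with $v\in W$, bound $p$ away from zero on the rest of $(0,1)$.

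*Step 6: the case in which there is no flat.* Take either $i$. All coordinates of $s$ are now strictly increasing. We claim that $\tau((v,1))>0$ for every $v<1$. Otherwise, on $[s^k(v),1]$,
$$\Phi(z)=\int\Big(1-F\Big(\frac{z+s^k(\omega)}2\Big)\Big)\,d\tau(\omega)$$
would be strictly decreasing. It would then differ at the support points $s^k(v)$ and $s^k(1-)$. By reflection, $\tau((0,v))>0$ for every $v>0$.

Suppose that $v=\sup\{\omega:m(\omega)\le\theta\}$ lies in $(0,1)$. Then $m(v)\le\theta\le m'(v+)$, since $X_\nu$ is left-continuous. Steps 3 and 4 bound $p$ away from zero on $(0,v)$, and their mirror versions do so on $(v,1)$.

Otherwise, after reflecting if necessary, $m\le\theta$ throughout. Then $p$ is bounded away from zero on $(0,v)$ for every $v<1$. To treat the remaining end, let $s^k(v+)<z<s^k(1-)$. The derivative of $u(\{z\},s(\omega))$ in $z$ is $-\frac12g\big(\frac{z+s^k(\omega)}2\big)$ for $\omega\le v$, and is at most $M/2$ for $\omega>v$. For $v$ close to $1$, its integrals against $d\omega$ and $d\tau$ are therefore negative and bounded away from zero, uniformly in $z$. The mirror version of Step 3 bounds $p$ away from zero on $(v,1)$.

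In every case $\operatorname{ess\,inf}p>0$, which is the desired contradiction. □

If $g$ is strictly increasing before $\theta$ and strictly decreasing after it, and $k\ge2$, then player 2 must randomize. Indeed, suppose that $\sigma_\nu$ is pure and, by reflection, that $m\le\theta$. Then $\varphi_\nu$ is maximal and continuous at $a$, but has right derivative $\frac12(g(m)-g(a))>0$ there. This explains why quantile strategies fail for the Beta density considered in [3].

One might hope to remove unimodality from Theorem 3. This is impossible, even if there are customers everywhere.

**Theorem 4.** *There is a continuous, strictly positive density with infinitely many $3$-balanced measures.*

The construction is in Appendix A.4.

## 5. $N$ Players

We now allow any number of players. Fix player $i$ and possibly relaxed strategies $\mathbf x_{-i}$ of the others. Let $D(t)$ be the random distance from $t$ to their nearest facility. If $\nu$ is atomless with mass $n_i$, then player $i$ almost never ties when she plays $\sigma_\nu$, so Proposition 1 gives
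$$u_i(\sigma_\nu,\mathbf x_{-i})=\int\mathbb E\min\big\{1,\nu([t-D(t),t+D(t)])\big\}\,dF(t).\tag{5}$$
Let $\bar u_i(s_i,\mathbf x_{-i})$ be the two-player payoff of $s_i$ against the union of the others' facilities. Clearly $\bar u_i\ge u_i$.

**Lemma 7.** *For every $s_i\in S_i$, the supremum of (5) over atomless measures $\nu$ on $[0,1]$ of mass $n_i$ is at least $\bar u_i(s_i,\mathbf x_{-i})$.*

*Proof.* Spread a unit of mass uniformly over $[z-\eta,z+\eta]\cap[0,1]$ for each $z\in s_i$. Let $t\notin s_i$ be at distance $d$ from $s_i$. For small $\eta$, the minimum in (5) equals $1$ if $d<D(t)$, and is at least $\frac12$ if $d=D(t)$. Apply Fatou's lemma. □

### 5.1. Equilibrium existence

**Theorem 5.** *For every atomless $F$ and all $n_1,\dots,n_N$, the game has an equilibrium in which every player uses a systematic strategy.*

*Proof.* Write $U_i(\nu_1,\dots,\nu_N)=u_i(\sigma_{\nu_1},\dots,\sigma_{\nu_N})$. By (5), $U_i$ is concave in $\nu_i$ on atomless measures. It is also continuous along weakly convergent sequences of profiles, provided that the $i$-th measures and their limit are atomless. Indeed, the others' quantile functions converge almost everywhere, so $D(t)$ converges almost surely, while player $i$'s distribution functions converge uniformly.

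Restrict each player $i$ to the simplex $\Delta_m^{n_i}$ from Lemma 1. A game with compact convex strategy sets and continuous payoffs, each concave in the player's own strategy, has a pure equilibrium [8]. Let $\boldsymbol\nu^m$ be one. Pass to a subsequence along which $\boldsymbol\nu^m\to\boldsymbol\nu$ weakly and $U_i(\boldsymbol\nu^m)\to v_i$ for all $i$. Put $x_i=\sigma_{\nu_i}$, which for now is a relaxed strategy.

An atomless measure $\nu'$ of mass $n_i$ is the weak limit of its cell averages, which are available deviations in the restricted games. Hence $v_i\ge u_i(\sigma_{\nu'},\mathbf x_{-i})$. By Lemma 7,
$$v_i\ge\sup_{s_i\in S_i}u_i(s_i,\mathbf x_{-i})\ge u_i(\mathbf x).$$
Both outer terms sum to $1$ over the players, so equality holds throughout. Thus no player has a beneficial deviation.

It remains to show that $x_i$ almost surely selects $n_i$ distinct points. For almost every $t$, the customer $t$ lies in the support of $F$ and $D(t)>0$ almost surely. Taking $\nu'=n_iF$ in (5) therefore shows that every $v_i$ is positive, so every $v_i$ is less than $1$.

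Almost every realization $s_i$ of $x_i$ is a best response and earns $v_i<1$. If it had fewer than $n_i$ points, player $i$ could add a point drawn from $F$. With positive probability this point would win customers that she does not fully hold, so her payoff would strictly increase. This is a contradiction. □

### 5.2. Equilibrium payoffs

By Lemma 7, a player earns in equilibrium at least what she can guarantee against the others acting as one. Theorem 1 evaluates this guarantee.

**Corollary 2.** *For every atomless $F$ and every equilibrium $\mathbf x$,*
$$u_i(\mathbf x)\ge\begin{cases}\dfrac{n_i}{2(n-n_i)}&\text{if }n_i\le n/2,\\[8pt]1-\dfrac{n-n_i}{2n_i}&\text{if }n_i\ge n/2.\end{cases}$$

Now let $F$ be uniform and let player $N$ be dominant, meaning that $k=n_N$ exceeds $l=n-n_N$. Suppose that all the numbers $b_i=kn_i/l$, for $i<N$, are integers. Then [3, Lemma 11] gives the following equilibrium. Player $N$ plays $o^k$, the set $o^k$ is partitioned into parts of sizes $b_i$, and player $i$ picks a uniformly random $n_i$-subset of her own part. Player $N$ earns $1-\frac l{2k}$. We show that this divisibility condition is also necessary for that payoff.

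**Proposition 5.** *Let $F$ be uniform and let player $N$ be dominant. If some $kn_i/l$ with $i<N$ is not an integer, then player $N$ earns strictly more than $1-\frac l{2k}$ in every equilibrium.*

*Proof.* By Corollary 2, it suffices to rule out an equilibrium $\mathbf x$ with $u_N(\mathbf x)=1-\frac l{2k}$. In such an equilibrium, Lemma 7 shows that the union of the other players' facilities guarantees $\frac l{2k}$ in the $l$ vs $k$ game. By Lemma 3, this union almost surely has $l$ distinct points. By Theorem 3, it lies in $o^k$ and contains each point of $o^k$ with probability $l/k$.

The players randomize independently and almost never collide. So each point of $o^k$ is used by exactly one player $i<N$. If player $i$ uses $b_i$ points, then $n_i=b_il/k$. Thus every $kn_i/l$ is an integer, a contradiction. □

## 6. Discussion and Future Work

For atomless customer distributions, an equilibrium always exists, and in two-player games the payoffs depend only on the numbers of facilities. The distribution enters through the balanced measure, which is unique for positive continuous unimodal densities. Our two counterexamples show that existence can fail with atoms and that uniqueness can fail without unimodality.

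Several questions remain. We obtain balanced measures from a fixed-point argument and have no closed form for them in general. The example in Theorem 4 has $k=3$, and we do not know whether a positive density can have two $2$-balanced measures. Finally, for $N\ge3$ we prove existence and payoff bounds but do not characterize the mixed equilibria. It would be interesting to find one explicitly for uniform customers and $(n_1,n_2,n_3)=(1,1,3)$, the smallest game covered by Proposition 5.

## Appendix A: Omitted Proofs

### A.1. Proof of Proposition 2

1. Fix $t\ne z$. If $z'\to z$ from the side on which $t$ lies, then $\nu(B(t,z'))$ and $\nu(\bar B(t,z'))$ both tend to $\nu(B(t,z))$. From the other side, both tend to $\nu(\bar B(t,z))$. So $h_\nu(t,z)$ is the average of its one-sided limits. Integrate over $t$.
2. For all but countably many $t$, neither endpoint of $B(t,z)$ is an atom of $\nu$. For such $t$ we have $h_{\nu_m}(t,z_m)\to h_\nu(t,z)$. Apply bounded convergence.
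3. All one-sided limits taken from within $(0,1)$ are at most $c$, so part 1 gives the bound on $(0,1)$. For $z<0$ we have $\varphi_\nu(z)\le\varphi_\nu(0)$, because every customer is closer to $0$ than to $z$. Part 1 then gives $\varphi_\nu(0)\le\varphi_\nu(0+)\le c$. The right end is symmetric. □

### A.2. Proof of Proposition 4

Measure payoffs in units of $\frac18$, and suppose that player 1 earns $v$ in some equilibrium.

Let player 2 play $(0,1)$ with probability $\frac35$ and $(\frac13+\delta,1)$ with probability $\frac25$. As $\delta\downarrow0$, a fixed location $z$ earns the following.

| | $z=0$ | $0<z<\frac13$ | $z=\frac13$ | $\frac13<z<1$ | $z=1$ |
|---|---|---|---|---|---|
| against $(0,1)$ | $3/2$ | $0$ | $1$ | $2$ | $5/2$ |
| against $(\frac13+\delta,1)$ | $3$ | $3$ | $3$ | $2$ | $3/2$ |

Every weighted average is at most $\frac{21}{10}$. Bounded convergence, applied to player 1's equilibrium strategy, gives $v\le\frac{21}{10}$.

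Now let player 1 play $0$, $\frac13+\delta$ and $1$ with probabilities $\frac27$, $\frac17$ and $\frac47$. Against a fixed pair $(a,b)$ and for small $\delta$, these three locations earn at least

- $\frac32,\ 0,\ 3$ if $b<1$;
- $\frac32,\ 2,\ \frac52$ if $b=1$ and $a\le\frac13$;
- $3,\ 3,\ \frac32$ if $b=1$ and $a>\frac13$.

Each weighted average equals $\frac{15}7$. By Fatou's lemma, $v\ge\frac{15}7>\frac{21}{10}$, a contradiction. □

### A.3. Proof of Lemma 6

Let $G(z)=\nu((-\infty,z])$, and let $C$ be the set of all values $G(z)$ and $G(z-)$. The set $[0,k]\setminus C$ is the union of the intervals $(G(z-),G(z))$ over the atoms $z$. These are the maximal open intervals on which $X_\nu$ is constant.

1. Suppose that $G(z-)<w<G(z)$ and $w+1\in C$. By one-sided continuity of $G$, there is an open interval of points $y$ with
$$G(z-)+1<G(y)<G(z)+1 .$$
Atoms have mass at most $1$, so $G(y)>G(z)$. Hence $y>z$ and $z<1$, and we may choose the interval so that $t=\frac{z+y}2$ ranges over an open subinterval of $(0,1)$. For these $t$ we have $\nu(B(t,z))<1<\nu(\bar B(t,z))$, so $\nu(Z_\nu(t))>1$. They have positive $F$-measure, contradicting Lemma 2. The same argument applies to $w-1$. Thus $C$ is invariant under integer shifts within $[0,k]$, which proves the first assertion.

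2. By Proposition 1 and Lemma 2, $\sigma_\nu$ is a $(k,k)$-BI. Let $x$ be any $(k,k)$-BI with intensity $\nu$. For almost every $t$, each interval centered at $t$ lies inside $Z_\nu(t)$ or contains it, so $x$ hits it with probability $\min\{1,\nu(I)\}$. These centers are dense in $[0,1]$. By monotone limits, the identity holds for every interval $I\subseteq[0,1]$. So an interval of mass at most $1$ almost surely contains at most one facility, and an interval of mass $1$ contains exactly one.

   For $c\in C$, let $Y(c)$ be the number of facilities in an initial segment of $[0,1]$ of mass $c$. By part 1, $Y(c+1)=Y(c)+1$ almost surely whenever $c+1\le k$. For $c\le1$, the variables $Y(c)$ take values in $\{0,1\}$, are nondecreasing in $c$, and have mean $c$. These properties determine the joint law of all the $Y(c)$, and hence determine $x$. □

### A.4. Proof of Theorem 4

Rescale so that the customers live on $[-42,42]$ and have total mass $1200$. Consider the pure strategies
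$$s_-=(-40,-4,34),\qquad s_0=(-38,0,38),\qquad s_+=(-34,4,40).$$
Let $x_\delta$ play $s_-$ and $s_+$ with probability $\frac13$ each, and $s_0\pm(\delta,\delta,\delta)$ with probability $\frac16$ each. We construct an even density for which no location earns more than $200$ against $x_\delta$, for every $0\le\delta\le0.01$. These strategies are then optimal in the $1$ vs $3$ game. By Theorem 2 their intensities, which are distinct, are $3$-balanced.

**The density.** The table lists the *nodes* in the left half.

| node | −40 | −39 | −38 | −37 | −36 | −34 | −22 | −21 | −19 | −17 | −15 | −4 | −2 | 0 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $F$ | 190 | 200 | 201 | 210 | 211 | 213 | 380 | 388 | 402 | 406 | 426 | 577 | 593 | 600 |
| $g_0$ | 10 | 3 | 1 | 1 | 1 | 10 | 1 | 1 | 2 | 1 | 1 | 10 | 1 | 2 |
| bump | −41 | −39.9 | −38.5 | −37.9 | −36.5 | −35 | −33.9 | −21.3 | −19.3 | −18 | −16.8 | −4.1 | −3.9 | −1 |

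Let $g_0$ be even, continuous and positive, and equal to the listed value within distance $0.4$ of each node. Let $g$ be $\epsilon g_0$ plus continuous nonnegative bumps, supported within $0.01$ of the listed bump positions and of their reflections. Choose the bump masses so that $F$ takes the listed values at the nodes. This is possible for small $\epsilon>0$, and each bump mass is the corresponding increment of $F$ up to $O(\epsilon)$.

Let $S(z)$ be three times the payoff of $z$ against $x_\delta$. By symmetry it suffices to show that $S(z)\le600$ for $z\le0$. Against a pure strategy, a location $z$ with neighbors $z_L<z<z_R$ earns
$$F\Big(\frac{z+z_R}2\Big)-F\Big(\frac{z+z_L}2\Big),\tag{6}$$
where a missing neighbor is taken to be $\pm\infty$.

**The case $\delta=0$.** By the table, each facility of $s_-$, $s_0$ and $s_+$ serves equal masses on its two sides. So $S$ is continuous. The payoffs against the three strategies are as follows.

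| $z$ | −40 | −38 | −34 | −4 | 0 |
|---|---|---|---|---|---|
| $s_-$ | 190 | 188 | 192 | 197 | 201 |
| $s_0$ | 200 | 201 | 195 | 205 | 198 |
| $s_+$ | 210 | 211 | 213 | 198 | 201 |

Thus $S=600$ at these five points. For $z<-40$, the function $S$ is increasing.

As $z$ crosses one of the four gaps between these points, $S$ changes in two ways. The background $\epsilon g_0$ contributes a slope of order $\epsilon$, which is constant within $0.8$ of each end of the gap. In addition, a *gain* occurs when the first argument in (6) passes a bump, and a *loss* occurs when the second does. Each such event takes place within $0.02$ of its center. Reading off the first table gives the following, with sizes up to $O(\epsilon)$.

| gap | background slopes at the two ends, in units of $\epsilon/2$ | first event | last event | other gains |
|---|---|---|---|---|
| $(-40,-38)$ | $-5,\ 0$ | loss 10 at $-39.8$ | gain 8 at $-38.6$ | $1,1$ |
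| $(-38,-34)$ | $0,\ 11$ | loss 9 at $-37.8$ | gain 14 at $-34.6$ | $4,2$ |
| $(-34,-4)$ | $-8,\ 9$ | loss 167 at $-33.8$ | gain 151 at $-4.2$ | $151,151,20,20,16,16,7,4$ |
| $(-4,0)$ | $-9,\ 0$ | loss 16 at $-3.8$ | gain 20 at $-0.4$ | $7,7$ |

In each gap, the centers of the first and last events are at least $0.2$ from those of all other events. Hence $S$ is nonincreasing from the left end through the first event, and nondecreasing from the start of the last event to the right end. So $S\le600$ on these two parts.

Between them, $S\le598+O(\epsilon)$. In the first, second and fourth gaps this holds because the first loss exceeds the sum of the other gains by at least $2$. In the third gap, the two other gains of $151$ occur at $-12.2$ and $-8.2$, after two further losses of $167$ at $-29.8$ and $-27.8$. The remaining gains sum to $83<167$. So $S\le600$ everywhere when $\epsilon$ is small.

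**The case $0<\delta\le0.01$.** Let $|\xi|\le\delta$. Within $0.1$ of $-38$, the payoff against $s_0+(\xi,\xi,\xi)$ is $201+\frac\epsilon2(z+38+\xi)$, on both sides of the shifted facility. Within $0.1$ of $0$ it is $198$. Averaging over $\xi=\pm\delta$ therefore leaves $S$ unchanged near these two points.

Since the background density is constant near the nodes, averaging also preserves the values at $-40$, $-34$ and $-4$, and the background slopes within $0.7$ of the ends of each gap. Each event involving $s_0$ splits into two halves displaced by $\pm\delta$, which does not affect the order used above. The same argument gives $S\le600$. □
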